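\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dS}{\dist^t_{\mathrm{Spec}}}
\newcommand{\dK}{\tilde\dist_{\mathrm{Spec}}}
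\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}
\title{Sharp stability of spectral distances on RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal rates at which the spectral distances of B\'erard-Besson-Gallot and of Kasue-Kumura control the measured Gromov-Hausdorff distance between compact $\RCD(K,N)$ spaces. For an error $\epsilon$ they are $(\log (1/\epsilon))^{-1/2}$ and $(\log (1/\epsilon))^{-1}$, respectively, and only one of the two spaces needs a diameter bound. We also characterize convergence in the sense of B\'erard-Besson-Gallot. The criterion involves the isometry group of the limit, and an example shows that the multiplicities of the eigenvalues need not converge. This corrects a theorem of Honda.
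\end{abstract}

\section{Introduction}
This paper determines how \textit{stably} a compact space with a lower Ricci curvature bound is recovered from its eigenfunctions or from its heat kernel. We begin with the two distances in which the error will be measured.

\subsection{Spectral convergence}
Let $\X=(X,\dist_X,\meas_X)$ and $\Y=(Y,\dist_Y,\meas_Y)$ be compact $\RCD(K,N)$ spaces with $N<\infty$. We write $p^X_t$ for the heat kernel of $\X$. The normalized measure $\bar\meas_X:=\meas_X/\meas_X(X)$ has the heat kernel $\bar p^X_t:=\meas_X(X)p^X_t$.

\subsubsection{B\'erard-Besson-Gallot sense}
Let $0=\lambda_0(\X)<\lambda_1(\X)\le\cdots$ be the eigenvalues of $-\Delta_X$. A \textit{spectral datum} $\ba=(\phi^{\ba}_i)_{i\ge0}$ is an orthonormal basis of $L^2(X,\meas_X)$ consisting of corresponding eigenfunctions. For $t>0$ it defines an embedding
\begin{equation}
I^{\ba}_t:X\to\ell^2,\qquad I^{\ba}_t(x):=\left(\sqrt{\meas_X(X)}\,e^{-\lambda_i(\X)t/2}\phi^{\ba}_i(x)\right)_{i\ge1}.
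\end{equation}
With $\dist^{\mathrm H}$ the Hausdorff distance in $\ell^2$, put
\begin{equation}
\dS(\X,\Y):=\max\left\{\sup_{\ba}\inf_{\bb}\dist^{\mathrm H}\big(I^{\ba}_t(X),I^{\bb}_t(Y)\big),\ \sup_{\bb}\inf_{\ba}\dist^{\mathrm H}\big(I^{\ba}_t(X),I^{\bb}_t(Y)\big)\right\}.
\end{equation}
B\'erard, Besson and Gallot \cite{BBG} introduced this quantity for closed Riemannian manifolds and showed that it is a distance. Honda \cite[Theorem 1.1]{H} proved, for $\RCD(K,N)$ spaces, that a single inclusion $I^{\ba}_t(X)\subset I^{\bb}_t(Y)$ makes $\X$ and $\Y$ isometric up to a constant factor in the measure. By a compactness argument he deduced that an approximate inclusion forces closeness in the measured Gromov-Hausdorff (mGH) sense \cite[Theorem 3.12]{H}. That argument gives no rate and assumes bounds on both diameters. Thus we ask:
\begin{enumerate}
\item[(Q1)] What is the optimal rate, and which diameter bounds are needed?
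\end{enumerate}
In the other direction, mGH convergence does not imply $\dS$-convergence, because a multiple eigenvalue may split \cite[Example 28]{BBG}. Let $\mu_j(\X)$ be the distinct eigenvalues and $\nu_j(\X)$ their multiplicities. For sequences with bounded diameters and $\meas_{X_i}(X_i)\to\meas_X(X)$, \cite[Theorem 1.3]{H} states that $\dS(\X_i,\X)\to0$ if and only if
\begin{equation}\label{eq:honda}
\X_i\stackrel{\mathrm{mGH}}{\to}\X,\qquad \mu_j(\X_i)\to\mu_j(\X),\qquad \nu_j(\X_i)\to\nu_j(\X),\qquad\forall j.
\end{equation}
We will see that (\ref{eq:honda}) is sufficient but \textit{not} necessary. So the following question from \cite{H} has to be taken up again.
\begin{enumerate}
\item[(Q2)] Which mGH convergent sequences converge with respect to $\dS$?
\end{enumerate}

\subsubsection{Kasue-Kumura sense}
The distance $\dK(\X,\Y)$ of Kasue and Kumura \cite{KK,KK2} is the infimum of the numbers $\epsilon>0$ for which there are a map $f:X\to Y$ with
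\begin{equation}\label{eq:kk}
e^{-(t+1/t)}\left|p^X_t(x,x')-p^Y_t(f(x),f(x'))\right|<\epsilon,\qquad\forall x,x'\in X,\quad\forall t>0,
\end{equation}
and a map $Y\to X$ with the same property. For $\RCD(K,N)$ spaces with bounded diameters it induces the mGH convergence \cite[Theorem 1.4]{H}. A related stability statement, again without a rate, appears in \cite[Section 2]{HL}.
\begin{enumerate}
\item[(Q3)] What is the optimal rate for $\dK$?
\end{enumerate}
Explicit rates are known for some related inverse problems with partial data. They are of $\log\log$ type for interior spectral data \cite{BKL}, and of H\"older type for heat kernels known at all small times up to a multiplicative error \cite{FILLN}. Those results assume two-sided curvature bounds and a lower bound on the injectivity radius. We know of no earlier rate in (Q1) or (Q3), even for smooth manifolds with a lower Ricci curvature bound.

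\subsection{Main results}
Let $\mathsf W_2$ denote the $L^2$-Wasserstein distance. We call a Borel map $f:X\to Y$ a \textit{normalized $\eta$-mGH approximation} if
\begin{equation}
\sup_{x,x'\in X}\left|\dist_Y(f(x),f(x'))-\dist_X(x,x')\right|\le\eta,\quad Y=B_\eta(f(X)),\quad \mathsf W_2(f_\sharp\bar\meas_X,\bar\meas_Y)\le\eta.
\end{equation}
The supremum on the left is the \textit{distortion} of $f$. Our first result answers (Q1).

\begin{theorem}[Sharp stability]\label{thm:bbg}
There are constants $C=C(N)$ and $\epsilon_0=\epsilon_0(K,N,D,t)>0$ with the following property. Let $\X,\Y$ be compact $\RCD(K,N)$ spaces with $\diam Y\le D$, let $0<\epsilon<\epsilon_0$, and assume that
\begin{equation}\label{eq:incl}
I^{\ba}_t(X)\subset B_\epsilon\big(I^{\bb}_t(Y)\big)
\end{equation}
for some spectral data $\ba,\bb$. Then there is a Borel map $f:X\to Y$ with $\|I^{\ba}_t(x)-I^{\bb}_t(f(x))\|_{\ell^2}<\epsilon$ for all $x$, and every such map is a normalized $\eta$-mGH approximation with
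\begin{equation}
\eta=C\sqrt{\frac{t}{\log(1/\epsilon)}}.
\end{equation}
\end{theorem}
In particular the theorem applies when $\dS(\X,\Y)<\epsilon$. The rate is optimal even under this stronger assumption and for flat tori (Example \ref{ex:sharp}). Nothing is assumed about the diameter of $X$. The bound on the diameter of $Y$ and the bound on the dimension cannot be dropped (Remark \ref{rem:needed}).

To answer (Q2), consider the set of jumps of the spectrum,
\[
J(\X):=\{k\ge1;\ \lambda_k(\X)<\lambda_{k+1}(\X)\}.
\]
For $J(\X)\subset J\subset\mathbb N$, each spectral datum $\ba$ of $\X$ defines a flag
\[
F_J(\ba):=\left(\mathrm{span}\{\phi_1^{\ba},\ldots,\phi_k^{\ba}\}\right)_{k\in J}.
\]
The group $\Iso(\X)$ of measure preserving isometries acts on these flags by composition. We say that $J$ is \textit{admissible} for $\X$ if $J\supset J(\X)$ and this action is transitive. Convergence of subsets of $\mathbb N$ means pointwise convergence of their indicator functions.

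\begin{theorem}\label{thm:conv}
Let $\X_i,\X$ be compact $\RCD(K,N)$ spaces, none of them a single point. With no assumption on the diameters, the following are equivalent.
\begin{enumerate}
\item $\meas_{X_i}(X_i)\to\meas_X(X)$, and $\dS(\X_i,\X)\to0$ for some $t>0$.
\item $\meas_{X_i}(X_i)\to\meas_X(X)$, and $\dS(\X_i,\X)\to0$ for every $t>0$.
\item $\X_i\stackrel{\mathrm{mGH}}{\to}\X$, and every subsequential limit of $J(\X_i)$ is admissible for $\X$.
\end{enumerate}
If $\Iso(\X)$ is finite, they are also equivalent to (\ref{eq:honda}). On the other hand, there are smooth weighted circles converging to the round circle which satisfy (1)--(3) but not (\ref{eq:honda}).
\end{theorem}

The answer to (Q3) is as follows. Its rate is optimal too (Example \ref{ex:sharp}).

\begin{theorem}\label{thm:kk}
There are constants $C=C(N)$ and $\epsilon_0=\epsilon_0(K,N,D,v)>0$ with the following property. Let $\X,\Y$ be compact $\RCD(K,N)$ spaces with $\diam Y\le D$ and $\meas_Y(Y)\le v$. If $\dK(\X,\Y)<\epsilon<\epsilon_0$, then $|\meas_X(X)-\meas_Y(Y)|\le15v^2\epsilon$, and there is a normalized $(C/\log(1/\epsilon))$-mGH approximation from $X$ to $Y$.
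\end{theorem}
In particular \cite[Theorem 1.4]{H} holds without its diameter assumption. Theorems \ref{thm:bbg} and \ref{thm:kk} both follow from the next statement, which involves no choice of eigenfunctions and only one time.

\begin{theorem}[Reconstruction from one time]\label{thm:one}
There are constants $C=C(N)$ and $L_0=L_0(K,N,D)$ with the following property. Let $\X,\Y$ be compact $\RCD(K,N)$ spaces of diameter at most $D$, let $L\ge L_0$ and let $t\ge1/L$. If a Borel map $f:X\to Y$ satisfies
\begin{equation}\label{eq:hyp}
\left|\bar p^X_t(x,x')-\bar p^Y_t(f(x),f(x'))\right|\le e^{-10tL^2},\qquad\forall x,x'\in X,
\end{equation}
then $f$ is a normalized $(C/L)$-mGH approximation.
\end{theorem}

\subsection{Strategy of proof}
The assumption (\ref{eq:hyp}) sees the eigenvalues up to about $L^2$, and hence lengths down to $1/L$. The difficulty is to reach this scale without any loss.

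We first show that $\nn:=f_\sharp\bar\meas_X$ is equidistributed above the scale $1/L$. This is a quantitative form of the first step in the rigidity proofs of \cite{H,HL}. Next we show that $\nn$ integrates products of functions smoothed for a time $s$ with relative error $(sL^2)^{-1-\alpha}$, where $\alpha=\alpha(N)>0$. The gain $\alpha$ comes from the $L^2$ bound on the Hessian. Operator monotonicity of fractional powers then carries (\ref{eq:hyp}) from the time $t$ to times $s\gg L^{-2}$, with a similar error. Through the local Poincar\'e inequality and its reverse, Lipschitz functions can now be moved between $X$ and $Y$ while almost keeping their Lipschitz constants.

Finally we follow a smoothed distance function along a geodesic. Such smoothings are familiar from \cite{CN}. Here the smoothing time grows with the distance from the endpoints. Each dyadic piece of the geodesic contributes an error, and the gain $\alpha$ makes these errors summable, with sum $O(1/L)$. With $\alpha=0$ the same argument would lose a factor $\log L$.

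For Theorem \ref{thm:conv}, the point is that the set $I^{\ba}_t(X)$ determines $\ba$ only up to $\Iso(\X)$. The proof of \cite[Theorem 1.3]{H} passes from convergence of these sets to convergence of the data, and this is where an isometry can intervene. Our counterexample comes from the one-gap Lam\'e potential.

\subsection{Organization of the paper}
Section \ref{sec:rcd} collects estimates for the heat flow. Section \ref{sec:one} proves Theorem \ref{thm:one}. Theorems \ref{thm:bbg} and \ref{thm:conv} are proved in Section \ref{sec:bbg}, and Theorem \ref{thm:kk} in Section \ref{sec:kk}. Section \ref{sec:opt} discusses optimality.

\section{$\RCD$ space}\label{sec:rcd}
\subsection{Terminology and conventions}
We refer to \cite{AGS14,G15} and \cite[Section 2]{H} for the definition of $\RCD(K,N)$ spaces. They are geodesic, and a Sobolev function with $|\nabla u|\le c$ a.e.\ has a $c$-Lipschitz representative. Single points are allowed except in Theorem \ref{thm:conv}; for them $I^{\ba}_t=0$ and $\bar p_t=1$.

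The $\RCD(K,N)$ condition weakens when $K$ decreases or $N$ increases. So in Sections \ref{sec:rcd} and \ref{sec:one} we assume that $K<0$, $N\ge2$ and $D\ge1$. We put
\[
n:=N+1,\qquad\kappa:=\sqrt{|K|(N-1)},\qquad\alpha:=\frac1{n+5},\qquad\beta:=\frac\alpha4.
\]
\textit{The letters $C,c$ and the symbol $O(\cdot)$ refer to positive constants depending only on $N$, unless other parameters are displayed.}

In this section $(Z,\dist,\meas)$ is an $\RCD(K,N)$ space with $\meas(Z)=1$ and $\diam Z\le D$. We write $V(z,r):=\meas(B_r(z))$. All times $s$ satisfy $s\le\bar s$, where $\bar s=\bar s(K,N,D)\le1/|K|$ is small.

The Bishop-Gromov inequality \cite{St} gives $V(z,R)\le(R/r)^Ne^{\kappa\min\{R,2D\}}V(z,r)$ for $r\le R$. If $\kappa R\le\log2$, the exponential is at most $2$. Otherwise it is at most $R/r$, provided $r\le\sqrt{\bar s}$ and $\bar s$ is small enough. Hence
\begin{equation}\label{eq:vol}
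V(z,R)\le2(R/r)^nV(z,r),\qquad r\le\sqrt{\bar s},\quad R\ge r.
\end{equation}
In particular $V(z',r)\le2(1+\dist(z,z')/r)^nV(z,r)$ and $V(z,r)\ge c(r/D)^n$. Integrals of rapidly decaying functions of $\dist(z,\cdot)$ will be estimated by (\ref{eq:vol}) and a sum over annuli, without further comment.

\subsection{Heat flow and its kernel}
Let $h_s$ be the heat flow. For a finite signed measure $\sigma$ we write $h_s\sigma:=\int p_s(\cdot,z)\di\sigma(z)$, and we identify this function with the measure having it as density. We use the estimates
\begin{gather}
\frac{c}{V(z,\sqrt s)}e^{-\dist(z,z')^2/3s}\le p_s(z,z')\le\frac{C}{V(z,\sqrt s)}e^{-\dist(z,z')^2/5s},\label{eq:gauss}\\
\sqrt s\,|\nabla p_s(\cdot,z')|(z)+s\,|\partial_sp_s(z,z')|\le\frac{C}{V(z,\sqrt s)}e^{-\dist(z,z')^2/5s}.\label{eq:grad}
\end{gather}
These are \cite[Theorem 1.2 and Corollary 1.2]{JLZ} and, for the time derivative, \cite[Theorem 4]{Dav}. The constants depend only on $N$ because we apply those results at time $1$ to the $\RCD(-1,N)$ space $(Z,\dist/\sqrt s,\meas)$. From (\ref{eq:vol}) and (\ref{eq:gauss}),
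\begin{equation}\label{eq:harnack}
p_a\le C(s/a)^{n/2}p_s\quad\text{if }2a\le s,\qquad\qquad\sup p_s\le CD^ns^{-n/2}.
\end{equation}
Recall also that $\sup p_t$ is nonincreasing in $t\in(0,\infty)$.

For a bounded Borel function $u$ put $\Var_su:=h_s(u^2)-(h_su)^2$. We need the Bakry-\'Emery estimate, the local Poincar\'e inequality and its reverse \cite{AGS14,AGS15}:
\begin{equation}\label{eq:be}
|\nabla h_su|^2\le e^{2|K|s}h_s|\nabla u|^2,\qquad 2se^{-2|K|s}|\nabla h_su|^2\le\Var_su\le2se^{2|K|s}\Lip(u)^2.
\end{equation}
The lower bound on $\Var_su$ holds for every bounded Borel $u$, and the other two bounds for Lipschitz $u$.

We call a nonnegative function $w$ \textit{slowly varying at time $s$} if $w(z)\le Cw(z')e^{C\dist(z,z')/\sqrt s}$ for all $z,z'$. For such a function, (\ref{eq:gauss}) gives
\begin{equation}\label{eq:slow}
h_aw\le Cw\quad(0\le a\le s),\qquad w\le Ch_sw.
\end{equation}
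The kernel
\[
\Gamma_s(z,z'):=V(z,\sqrt s)^{-1}e^{-\dist(z,z')/\sqrt s}
\]
is slowly varying in each variable and dominates $cp_a$ for $s/2\le a\le3s$. The integrals of $\Gamma_s(z,z')(1+\dist(z,z')/\sqrt s)^2$ in either variable are at most $C$. For a finite signed measure $\sigma$ define the slowly varying function
\[
\sigma^*(z):=\int_Z\Gamma_s(z,z')\di|\sigma|(z').
\]
By the Schur test, $\|(u\meas)^*\|_{L^2}\le C\|u\|_{L^2}$.

\begin{lemma}\label{lem:prod}
Let $\sigma_1,\sigma_2,\sigma_3$ be finite signed measures, $G:=h_s\sigma_1\cdot h_s\sigma_2\cdot h_s\sigma_3$ and $w:=\sigma_1^*\sigma_2^*\sigma_3^*$. Then $G\in D(\Delta)$, $\Delta G\in H^{1,2}$, and
\[
|G|+s|\Delta G|\le Cw,\qquad\int_Z|\nabla\Delta G|\di\meas\le Cs^{-3/2}\int_Zw\di\meas.
\]
\end{lemma}
\begin{proof}
Put $g_i:=h_s\sigma_i$. By (\ref{eq:gauss}), (\ref{eq:grad}) and $\Delta g_i=h_{s/2}\Delta h_{s/2}\sigma_i$,
\begin{equation}\label{eq:gi}
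|g_i|+s^{1/2}|\nabla g_i|+s|\Delta g_i|+s^{3/2}|\nabla\Delta g_i|\le C\sigma_i^*.
\end{equation}
The function $\Delta G$ is a sum of terms $g_ig_j\Delta g_k$ and $2g_k\langle\nabla g_i,\nabla g_j\rangle$, which gives the first estimate.

The $g_i$ are test functions. By \cite[Theorem 3.3.8 and Proposition 3.3.22]{G18} we therefore have $\langle\nabla g_i,\nabla g_j\rangle\in H^{1,2}$, with
\[
|\nabla\langle\nabla g_i,\nabla g_j\rangle|\le|\Hess g_i||\nabla g_j|+|\Hess g_j||\nabla g_i|,
\]
and, for Lipschitz $\chi\ge0$ with bounded Laplacian,
\[
\int_Z\chi|\Hess g_i|^2\di\meas\le\int_Z\left(\tfrac12|\nabla g_i|^2\Delta\chi-\chi\langle\nabla g_i,\nabla\Delta g_i\rangle-K\chi|\nabla g_i|^2\right)\di\meas.
\]
Let $B=B_{\sqrt s}(z)$. By \cite[Lemma 3.1]{MN} we can take $0\le\chi\le1$ equal to $1$ on $B$, supported in $B_{2\sqrt s}(z)$, with $|\Delta\chi|\le C/s$. Then (\ref{eq:gi}) and the Cauchy-Schwarz inequality give $\int_B|\Hess g_i|\di\meas\le Cs^{-1}\sigma_i^*(z)\meas(B)$. Hence $\int_B|\nabla\Delta G|\di\meas\le Cs^{-3/2}\int_Bw\di\meas$. Now sum over a cover of $Z$ by such balls with bounded overlap.
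\end{proof}

Bounds of the following kind are well known \cite{CCO}. We give a proof, by Davies' exponential weights, in order to control the constant.

\begin{lemma}\label{lem:complex}
For $\xi\in\mathbb R$ we have $\|h_{s(2+i\xi)}\|_{L^\infty\to L^\infty}\le C(1+|\xi|)^{n/2}$.
\end{lemma}
\begin{proof}
Fix $z\in Z$ and put $d:=\dist(z,\cdot)$, $\zeta:=s(1+i\xi)$, $b:=\sqrt s/|\zeta|$ and $u_r:=h_{r\zeta}p_s(z,\cdot)$. The function $E(r):=\|e^{bd}u_r\|_{L^2}^2$ satisfies
\[
E'\le-2s\|e^{bd}|\nabla u_r|\|_{L^2}^2+4b|\zeta|\,\|e^{bd}|\nabla u_r|\|_{L^2}\sqrt E\le2E.
\]
Thus $E(1)\le e^2E(0)\le C/V(z,\sqrt s)$, by (\ref{eq:gauss}) and $b\le1/\sqrt s$. By (\ref{eq:vol}) we have $\|e^{-bd}\|_{L^2}^2\le C(1+|\xi|)^nV(z,\sqrt s)$. Hence $\|u_1\|_{L^1}\le C(1+|\xi|)^{n/2}$, and $u_1$ is the kernel of $h_{s(2+i\xi)}$ at $z$.
\end{proof}

\begin{lemma}\label{lem:lap}
If $g=\dist(z,\cdot)$, then $h_sg\le\sqrt{g^2+Cs}+\kappa s$.
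\end{lemma}
\begin{proof}
The Laplacian comparison theorem \cite{G15} gives $\Delta g^2\le2N+2\kappa g$ in the sense of measures. Moreover $h_ag\le g+C\sqrt a$ by (\ref{eq:gauss}). Integrating $\partial_ah_a(g^2)\le2N+2\kappa h_ag$ over $(0,s)$, we get $(h_sg)^2\le h_s(g^2)\le(g+\kappa s)^2+Cs$.
\end{proof}

\section{Reconstruction from the heat kernel at one time}\label{sec:one}
This section proves Theorem \ref{thm:one}, whose assumptions are in force throughout. We normalize $\meas_X(X)=\meas_Y(Y)=1$, and we increase $L_0=L_0(K,N,D)$ finitely many times without comment. Put
\[
\epsilon:=e^{-10tL^2},\qquad\nn:=f_\sharp\meas_X,\qquad\rho_s:=h_s\nn,\qquad A=A(s):=sL^2.
\]
Note that $tL^2\ge L$. The heat flow of $\X$ is denoted by $h^X_s$, while $h_s$, $p_s$, $\Gamma_s$ and $\meas$ refer to $\Y$.

\subsection{Equidistribution}
The first part of the next lemma is close in spirit to the theory of Marcinkiewicz-Zygmund measures \cite{FM}.

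\begin{lemma}\label{lem:equi}
\leavevmode
\begin{enumerate}
\item We have $\|\rho_s-1\|_{L^\infty}\le Ce^{-A/4}$ if $1\le A\le4L$, and $\|\rho_s\|_{L^\infty}\le CA^{-n/2}$ if $A\le1$.
\item If $1\le A\le L$ and $w$ is slowly varying at time $s$, then $\int h_aw\di\nn\le C\int w\di\meas$ for $0\le a\le s$.
\item We have $Y=B_{C/L}(f(X))$ and $\mathsf W_2(\nn,\meas)\le C/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(\lambda_i,\phi_i)$ be the eigenvalues and orthonormal eigenfunctions of $\Y$. Integrating (\ref{eq:hyp}) in both variables gives
\begin{equation}\label{eq:low}
\sum_{i\ge1}e^{-\lambda_it}\left(\int\phi_i\di\nn\right)^2=\iint p_t\di\nn\di\nn-1\le\epsilon.
\end{equation}
Let $1\le A\le L$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Then $e^{-u}\chi(u)=\int\psi(\xi)e^{-i\xi u}\di\xi$ for a Schwartz function $\psi$, and so
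\[
e^{-4u}=e^{-4u}\big(1-\chi(u-A)\big)+e^{-A}\int_{\mathbb R}\psi(\xi)e^{i\xi A}e^{-(2+i\xi)u}e^{-u}\di\xi.
\]
Substitute $u=-s\Delta$ and apply both sides to $\nn-\meas$. The first term on the right involves only eigenvalues in $(0,L^2]$. By (\ref{eq:low}) and (\ref{eq:harnack}), its value at $y$ is at most
\[
\big(e^{tL^2}\epsilon\big)^{1/2}\Big(\sum_{\lambda_i\le L^2}\phi_i(y)^2\Big)^{1/2}\le e^{-4L}\big(e\,p_{1/L^2}(y,y)\big)^{1/2}\le e^{-L}
\]
in absolute value. Lemma \ref{lem:complex} bounds the second term by $Ce^{-A}\|\rho_s-1\|_{L^\infty}$. Since $\rho_s\le C\rho_{4s}$ by (\ref{eq:harnack}), the finite number $E:=\|\rho_{4s}-1\|_{L^\infty}$ satisfies
\[
E\le e^{-L}+Ce^{-A}(1+E).
\]
Thus $E\le Ce^{-A}$ once $A$ exceeds a constant $A_0(N)$. This proves (1) for $4A_0\le A\le4L$. For $A<4A_0$, use (\ref{eq:harnack}) to compare $\rho_s$ with $\rho_{8A_0/L^2}$.

(2) By (\ref{eq:slow}) and (1), $\int h_aw\di\nn\le C\int h_sw\di\nn=C\int w\rho_s\di\meas\le C\int w\di\meas$.

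(3) Take for $A$ a constant so large that $\rho_s\ge1/2$. By (2),
\[
\int p_s(y,\cdot)\dist_Y(y,\cdot)\di\nn\le C\int\Gamma_s(y,\cdot)\big(\sqrt s+\dist_Y(y,\cdot)\big)\di\nn\le C\sqrt s.
\]
So $f(X)$ contains a point within $C/L$ of any given $y$.

By (\ref{eq:gauss}), $\mathsf W_2(\sigma,h_s\sigma)\le C\sqrt s$ for every probability measure $\sigma$. For $1\le A\le L$, (1) allows us to write $h_s\nn=(1-\eta)\meas+\eta\sigma$, where $\sigma$ is a probability measure and $\eta\le Ce^{-A/4}$. Therefore $\mathsf W_2(h_s\nn,h_{2s}\nn)\le C\sqrt{\eta s}$ and $\mathsf W_2(h_s\nn,\meas)\le D\sqrt\eta$. Summing over $A=1,2,4,\ldots$ until $A\ge L/2$, we obtain $\mathsf W_2(\nn,\meas)\le C/L+CDe^{-L/16}\le C/L$.
\end{proof}

\subsection{Integration of products}
In the following estimate it is essential that the exponent of $A$ is below $-1$.

\begin{proposition}\label{prop:quad}
Let $1\le A\le L$, and let $G,w$ be as in Lemma \ref{lem:prod} on $\Y$. Then
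\[
\left|\int G\di(\nn-\meas)\right|\le CA^{-1-\alpha}\int w\di\meas.
\]
\end{proposition}
\begin{proof}
We may assume $\int w\di\meas=1$. The identity $G=h_sG-\int_0^sh_a\Delta G\di a$ holds at every point, so
\[
\int G\di(\nn-\meas)=\int G(\rho_s-1)\di\meas-\int_0^sj(a)\di a,\qquad j(a):=\int\Delta G\,\rho_a\di\meas=\int\Delta G\,(\rho_a-1)\di\meas.
\]
The first term is $O(e^{-A/4})$. Put $\tau':=A^{-\alpha}L^{-2}$ and $\tau:=A^\alpha L^{-2}$. By Lemmas \ref{lem:prod} and \ref{lem:equi},
\begin{equation}\label{eq:j}
|j(a)|\le\frac Cs\int h_aw\di\nn\le\frac Cs\quad(a\le s),\qquad|j(a)|\le\frac Cse^{-A^\alpha/4}\quad(\tau\le a\le2s).
\end{equation}
For $\tau'\le a\le\tau$ we have $\|\rho_a\|_{L^\infty}\le CA^{\alpha n/2}$. By (\ref{eq:be}), $|\nabla h_b\rho_a|\le Cb^{-1/2}\|\rho_a\|_{L^\infty}$ for $b\le\tau$. Hence
\[
|j(a)-j(a+\tau)|=\left|\int_0^\tau\!\!\int\langle\nabla\Delta G,\nabla h_b\rho_a\rangle\di\meas\di b\right|\le C\tau^{1/2}A^{\alpha n/2}s^{-3/2}.
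\]
Use this on $[\tau',\tau]$, together with (\ref{eq:j}) for $j(a+\tau)$, and use (\ref{eq:j}) on $[0,\tau']$ and $[\tau,s]$. The result is
\[
\int_0^s|j(a)|\di a\le C\left(\frac{\tau'}s+\Big(\frac\tau s\Big)^{3/2}A^{\alpha n/2}+e^{-A^\alpha/4}\right).
\]
Since $\alpha(n+5)=1$, each of the first two terms equals $A^{-1-\alpha}$.
\end{proof}

\subsection{Heat kernels at short times}
Write $q_s(x,x'):=p_s(f(x),f(x'))$ for the pull-back of the heat kernel of $\Y$.

\begin{proposition}\label{prop:short}
There is $A_*=A_*(N)\ge1$ such that, if $A_*\le A\le L/2$, then $1/2\le q_s(x,x)/p^X_s(x,x)\le2$ and
\begin{equation}\label{eq:short}
|p^X_s(x,x')-q_s(x,x')|\le CA^{-1-\alpha/2}\sqrt{p^X_s(x,x)\,p^X_s(x',x')},\qquad\forall x,x'\in X.
\end{equation}
\end{proposition}
\begin{proof}
Put $\theta:=s/t\le1/2$, $\tau:=sA^{-\alpha/4}$ and $r:=e^{-t/\tau}$. Then $1\le\tau L^2\le L$, $2\tau\le t$ and $r\ge e^{-tL^2}$. For $\lambda\ge0$ let
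\begin{equation}\label{eq:F}
F(\lambda):=(\lambda+r)^{\theta-1}=\frac{\sin\pi\theta}\pi\int_0^\infty\frac{u^{\theta-1}}{\lambda+r+u}\di u.
\end{equation}
This formula shows that $F$ is operator monotone decreasing. Let $k^X$ and $k^Y$ be the kernels of $h^X_tF(h^X_t)$ and $h_tF(h_t)$, defined by their eigenfunction expansions.

\textit{Step 1: comparison of $k^Z$ with $p^Z_s$, for $Z=X,Y$.} For $\lambda>0$,
\[
0\le\lambda^\theta-\lambda F(\lambda)\le\lambda^\theta\frac r{\lambda+r}\le r^{\theta/2}\lambda^{\theta/2}.
\]
Apply this to the eigenvalues of the heat flow at time $t$. By the Cauchy-Schwarz inequality and (\ref{eq:harnack}) we get $k^Z(z,z)\le p^Z_s(z,z)$ and
\begin{equation}\label{eq:s1}
|p^Z_s(z,z')-k^Z(z,z')|\le Ce^{-A^{\alpha/4}/2}\sqrt{p^Z_s(z,z)\,p^Z_s(z',z')}.
\end{equation}

\textit{Step 2: change of measure.} Let $e_x:=p_{t/2}(f(x),\cdot)\in L^2(Y)$. Define $B:L^2(Y)\to L^2(X)$ by $Bg(x):=\langle e_x,g\rangle=h_{t/2}g(f(x))$. Then $BB^*$ has the kernel $q_t$, and $Be_x=q_t(x,\cdot)$. Put $Q:=B^*B$ and
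\[
\tilde k(x,x'):=\langle e_x,F(Q)e_{x'}\rangle,
\]
and note that $k^Y(f(x),f(x'))=\langle e_x,F(h_t)e_{x'}\rangle$.

Apply Proposition \ref{prop:quad} at time $\tau$, with $\sigma_1=\sigma_2=(h_{t/2-\tau}g)\meas$ and $\sigma_3=\meas$. It gives
\[
|\langle(Q-h_t)g,g\rangle|=\left|\int(h_{t/2}g)^2\di(\nn-\meas)\right|\le C(\tau L^2)^{-1-\alpha}\|h_{t/2-\tau}g\|_{L^2}^2.
\]
We have $(1-\alpha/4)(1+\alpha)\ge1+\alpha/2$. Also $e^{-\lambda(t-2\tau)}\le e^2(e^{-\lambda t}+r)$ for $\lambda\ge0$, as one sees by separating the cases $\lambda\tau\le1$ and $\lambda\tau>1$. Therefore
\[
(1-\eta)(h_t+r)\le Q+r\le(1+\eta)(h_t+r),\qquad\eta:=CA^{-1-\alpha/2},
\]
and $\eta\le1/2$ if $A_*$ is large. Operator monotonicity gives $(1+\eta)^{-1}F(h_t)\le F(Q)\le(1-\eta)^{-1}F(h_t)$. It follows that
\begin{equation}\label{eq:s2}
|\tilde k(x,x')-k^Y(f(x),f(x'))|\le2\eta\sqrt{q_s(x,x)\,q_s(x',x')}.
\end{equation}

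\textit{Step 3: comparison of $\tilde k$ with $k^X$.} For $v\ge r$, the identity $v(Q+v)^{-1}=1-B^*(BB^*+v)^{-1}B$ gives
\[
v\langle e_x,(Q+v)^{-1}e_{x'}\rangle=q_t(x,x')-\left\langle q_t(x,\cdot),(BB^*+v)^{-1}q_t(x',\cdot)\right\rangle.
\]
If $q_t$ and $BB^*$ are replaced by $p^X_t$ and $h^X_t$, the right side becomes $v$ times the kernel of $h^X_t(h^X_t+v)^{-1}$. Both $q_t$ and $p^X_t$ are bounded by $M:=CD^nL^{n/2}$, and they differ by at most $\epsilon$. In particular $\|BB^*-h^X_t\|\le\epsilon$. By the resolvent identity, the replacement changes the right side by at most $\epsilon(1+M/r)^2$. Now take $v=r+u$ and use (\ref{eq:F}):
\begin{equation}\label{eq:s3}
|\tilde k-k^X|\le\epsilon(1+M/r)^2F(0)\le4M^2\epsilon r^{-3}\le e^{-L}\le e^{-A}.
\end{equation}

The heat kernels are at least $1$ on the diagonal. So (\ref{eq:s1}), (\ref{eq:s2}) and (\ref{eq:s3}) give
\[
|p^X_s(x,x')-q_s(x,x')|\le CA^{-1-\alpha/2}\left(\sqrt{p^X_s(x,x)p^X_s(x',x')}+\sqrt{q_s(x,x)q_s(x',x')}\right).
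\]
For $x=x'$ and $A_*$ large this is the first assertion, and then (\ref{eq:short}) follows.
\end{proof}

\begin{corollary}\label{cor:coarse}
For all $x,x'\in X$,
\begin{equation}\label{eq:coarse}
c\,\dist_X(x,x')-C/L\le\dist_Y(f(x),f(x'))\le C\dist_X(x,x')+C/L.
\end{equation}
Moreover, if $A_*\le A\le L/2$, then for all $x\in X$,
\begin{equation}\label{eq:L1}
\int_X|p^X_s(x,x')-q_s(x,x')|\left(1+\frac{\dist_X(x,x')}{\sqrt s}\right)^2\di\meas_X(x')\le CA^{-1-\beta}.
\end{equation}
\end{corollary}
\begin{proof}
Let $\hat p^Z_s(z,z'):=p^Z_s(z,z')/\sqrt{p^Z_s(z,z)p^Z_s(z',z')}$. By (\ref{eq:gauss}) and symmetry, this lies between $ce^{-\dist(z,z')^2/3s}$ and $Ce^{-\dist(z,z')^2/5s}$. By Proposition \ref{prop:short}, each of $\hat p^X_s(x,x')$ and $\hat p^Y_s(f(x),f(x'))$ is at most twice the other plus $C/A$. Take for $A$ a large constant. Then, if one of the distances $\dist_X(x,x')$ and $\dist_Y(f(x),f(x'))$ is at most $\sqrt s$, the other is at most $C\sqrt s$.

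Subdividing a geodesic of $X$ gives the upper bound in (\ref{eq:coarse}). By Lemma \ref{lem:equi} we may also assume that $f(X)$ is $(\sqrt s/3)$-dense. Subdivide a geodesic from $f(x)$ to $f(x')$ into pieces of length at most $\sqrt s/3$ and move the division points to nearby points of $f(X)$. This gives the lower bound.

For (\ref{eq:L1}), put $R:=1+\dist_X(x,x')/\sqrt s$ and $V:=\meas_X(B_{\sqrt s}(x))$. By (\ref{eq:short}) and (\ref{eq:vol}), the difference $|p^X_s-q_s|(x,x')$ is at most $CA^{-1-\alpha/2}V^{-1}R^{n/2}$. By (\ref{eq:gauss}), (\ref{eq:coarse}) and $q_s(x,x)\le2p^X_s(x,x)$, it is also at most $CV^{-1}e^{-cR^2}$. A weighted geometric mean of the two bounds is $CA^{-1-\beta}V^{-1}R^{n/2}e^{-cR^2}$, with a smaller $c$. Multiplying by $R^2$ and integrating, we get (\ref{eq:L1}).
\end{proof}

\subsection{Transfer of Lipschitz functions}
Increase $A_*$ so that $\rho_s\ge1/2$ for $A_*\le A\le4L$. For bounded Borel functions $g$ on $Y$ and $u$ on $X$ define
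\[
T_sg:=(h_sg)\circ f,\qquad S_su(y):=\frac1{\rho_s(y)}\int_Xp_s(y,f(x))u(x)\di\meas_X(x).
\]
Both are Markov operators: at each point they integrate against a probability measure. The errors below are measured by
\[
\omega=\omega(s):=A^{-1-\beta}+|K|s.
\]

\begin{proposition}\label{prop:transfer}
Let $(\Pi_s,Z,W)$ be either $(T_s,X,Y)$ or $(S_s,Y,X)$, and let $3A_*\le A\le L/2$. For every $1$-Lipschitz function $g$ on $W$ and all $z,z'\in Z$ we have the following.
\begin{enumerate}
\item $|\Pi_sg(z)-\Pi_sg(z')|\le(1+C\omega)\dist_Z(z,z')+C\omega\sqrt s$.
\item $|\Pi_{2s}g-\Pi_sh^W_sg|\le C\omega\sqrt s$.
\item $\Pi_s(g^2)-(\Pi_sg)^2\le Cs$.
\item $\Pi_s\big(\dist_W(w,\cdot)\big)(z)\le C\sqrt s$, where $(z,w)=(x,f(x))$ in the first case and $(z,w)=(f(x),x)$ in the second, for any $x\in X$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in the larger range $A_*\le A\le L/2$. We will prove (1) for $T_{2s}$ and $S_{3s}$, which suffices because $\omega(s/2)$ and $\omega(s/3)$ are $O(\omega(s))$. Below $g_0$ and $u$ are $1$-Lipschitz functions on $Y$ and $X$, respectively.

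\textit{Step 1: moments.} For $y\in Y$ put $R_y:=\sqrt s+\dist_Y(y,\cdot)$. By Lemma \ref{lem:equi} (2),
\begin{equation}\label{eq:mom}
\big(R_y^j(\meas+\nn)\big)^*\le CR_y^j,\qquad j=0,1,2.
\end{equation}
Choose $x_y\in X$ with $\dist_Y(y,f(x_y))\le C/L$. By (\ref{eq:coarse}) we have $|u-u(x_y)|\le CR_y\circ f$. Also $|g_0-g_0(y)|\le R_y$. With (\ref{eq:mom}), these bounds give (3) and (4) in both cases.

The measure $\sigma:=f_\sharp\big((u-u(x_y))\meas_X\big)$ satisfies $|\sigma|\le CR_y\nn$. By (\ref{eq:mom}) and Lemma \ref{lem:equi} (1),
\begin{equation}\label{eq:Sa}
S_au-u(x_y)=\rho_a^{-1}h_a\sigma=h_a\sigma+O(\omega R_y),\qquad s\le a\le3s.
\end{equation}
Apply $h_s$ or $h_{2s}$ to the case $a=s$ and evaluate at $y$. Since $y$ is arbitrary,
\begin{equation}\label{eq:semi}
h_sS_su=S_{2s}u+O(\omega\sqrt s),\qquad h_{2s}S_su=S_{3s}u+O(\omega\sqrt s).
\end{equation}
Also, (\ref{eq:L1}) and Lemma \ref{lem:equi} (1), applied to $u-u(x)$ at each point $x$, give
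\begin{equation}\label{eq:Sf}
(S_su)\circ f=h^X_su+O(\omega\sqrt s).
\end{equation}

\textit{Step 2: means and variances.} Let $g$ be either $h_sg_0$ or $S_su$, and fix $y\in Y$. Put $b:=g_0(y)$ in the first case and $b:=u(x_y)$ in the second. In both cases
\[
g-b=h_s\sigma+O(\omega R_y)\qquad\text{for some $\sigma$ with }|\sigma|\le CR_y(\meas+\nn).
\]
In particular $|g-b|\le CR_y$. Apply Proposition \ref{prop:quad} with the Dirac measure at $y$ as $\sigma_1$, with $\sigma_2=\sigma$, and with $\sigma_3=\meas$ or $\sigma$. Since $\int\Gamma_s(\cdot,y)R_y^j\di\meas\le Cs^{j/2}$, and since (\ref{eq:mom}) controls the term $O(\omega R_y)$ in both integrals, we find
\begin{equation}\label{eq:Q}
\int p_s(y,\cdot)(g-b)^j\di\nn=h_s\big((g-b)^j\big)(y)+O(\omega s^{j/2}),\qquad j=1,2.
\end{equation}
The case $j=1$ gives
\begin{equation}\label{eq:ST}
S_s(g\circ f)=h_sg+O(\omega\sqrt s).
\end{equation}
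If $y=f(x)$, then $|g\circ f-b|\le C(\sqrt s+\dist_X(x,\cdot))$ by (\ref{eq:coarse}). By (\ref{eq:L1}), the left side of (\ref{eq:Q}) then equals $h^X_s((g\circ f-b)^j)(x)+O(\omega s^{j/2})$. The first moments are $O(\sqrt s)$, so we conclude that
\begin{equation}\label{eq:var}
h^X_s(g\circ f)=(h_sg)\circ f+O(\omega\sqrt s),\qquad\Var^X_s(g\circ f)=(\Var_sg)\circ f+O(\omega s).
\end{equation}

\textit{Step 3: the operator $T$.} Assertion (2) is the semigroup law. Let $g=h_sg_0$. By (\ref{eq:be}) on $\Y$ we have $\Var_sg\le2s(1+C\omega)$. By (\ref{eq:var}), $\Var^X_s(g\circ f)$ obeys the same bound. So (\ref{eq:be}) on $\X$ shows that $h^X_s(g\circ f)$ is $(1+C\omega)$-Lipschitz. By (\ref{eq:var}), this function differs from $T_{2s}g_0$ by $O(\omega\sqrt s)$. This proves (1).

\textit{Step 4: the operator $S$.} Let $g=S_su$. Assertion (2) follows from (\ref{eq:semi}), (\ref{eq:ST}) and (\ref{eq:Sf}):
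\[
S_{2s}u=h_sg+O(\omega\sqrt s)=S_s(g\circ f)+O(\omega\sqrt s)=S_sh^X_su+O(\omega\sqrt s).
\]
At each point, $\sqrt{\Var^X_s}$ is a seminorm bounded by the supremum norm. So (\ref{eq:Sf}) and (\ref{eq:be}) give $\Var^X_s(g\circ f)\le2s(1+C\omega)$. By (\ref{eq:var}), the function $v:=\Var_sg$ is at most $2s(1+C\omega)$ on $f(X)$.

To pass from $f(X)$ to all of $Y$ we average once more. Fix $y$ and $b$ as in Step 2 and write $v=h_s((g-b)^2)-(h_s(g-b))^2$. Proposition \ref{prop:quad} applies to each of these two terms multiplied by $p_s(y,\cdot)$. With (\ref{eq:mom}) it gives
\[
h_sv(y)=\int p_s(y,\cdot)v\di\nn+O(\omega s)\le2s(1+C\omega).
\]
Hence, by (\ref{eq:be}),
\[
|\nabla h_{2s}g|^2\le e^{2|K|s}h_s|\nabla h_sg|^2\le\frac{e^{4|K|s}}{2s}h_sv\le1+C\omega.
\]
Thus $h_{2s}g$ is $(1+C\omega)$-Lipschitz. By (\ref{eq:semi}) it differs from $S_{3s}u$ by $O(\omega\sqrt s)$, which proves (1).
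\end{proof}

\subsection{Summation along a geodesic}
\begin{proof}[Proof of Theorem \ref{thm:one}]
In view of Lemma \ref{lem:equi} (3), only the distortion remains to be estimated. Let $(\Pi_s,Z,W)$ be either of the triples in Proposition \ref{prop:transfer}, and let $(z,w)$ and $(z',w')$ be two pairs as in part (4). It is enough to prove
\begin{equation}\label{eq:goal}
\dist_W(w,w')\le\dist_Z(z,z')+C/L,
\end{equation}
because the two triples give the two required inequalities.

Put $\ell:=\dist_Z(z,z')/2$, and let $\gamma:[0,2\ell]\to Z$ be a unit speed geodesic from $z$ to $z'$. Define
\[
A_j:=3\cdot2^jA_*,\qquad s_j:=A_jL^{-2},\qquad r_j:=A_j^{1+\beta/2}L^{-1},\qquad\ell_j:=\min\{r_j,\ell\}.
\]
Let $m\ge0$ be the least index with $r_m\ge\ell$. Then $A_m\le\max\{A_0,2(DL)^{1/(1+\beta/2)}\}$. Since $L$ is large, we have
\begin{equation}\label{eq:last}
A_m\le L/2,\qquad(\kappa+|K|D)s_m\le1/L.
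\end{equation}
Let $g:=\dist_W(w,\cdot)$ and $b_j:=\max\{\Pi_{s_j}g(\gamma(\ell_j))-\ell_j,0\}$. Parts (1) and (4) of Proposition \ref{prop:transfer} give $b_0\le C/L$.

Let $j<m$, so that $\ell_j=r_j<D$. By part (2), Lemma \ref{lem:lap}, Jensen's inequality and part (3),
\[
\Pi_{s_{j+1}}g\le\sqrt{(\Pi_{s_j}g)^2+Cs_j}+\kappa s_j+C\omega(s_j)\sqrt{s_j}.
\]
At the point $\gamma(\ell_j)$ the first term on the right is at most $r_j+b_j+Cs_j/r_j$. Now move from $\gamma(\ell_j)$ to $\gamma(\ell_{j+1})$ by part (1). As $\sqrt{s_j}\le r_j$ and $r_{j+1}\le4r_j$, we obtain
\[
b_{j+1}\le b_j+\frac{Cs_j}{r_j}+\kappa s_j+C\omega(s_j)r_j\le b_j+\frac CLA_j^{-\beta/2}+C(\kappa+|K|D)s_j.
\]
Both error terms form geometric series. With (\ref{eq:last}) this gives $b_m\le C/L$, that is,
\[
\Pi_{s_m}g(\gamma(\ell))\le\ell+C/L.
\]
The same argument, started from $z'$, gives the same bound for $g':=\dist_W(w',\cdot)$, at the same time $s_m$ and the same midpoint $\gamma(\ell)$. Finally $g+g'\ge\dist_W(w,w')$ everywhere on $W$, and $\Pi_{s_m}$ is a Markov operator. Adding the two bounds proves (\ref{eq:goal}).
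\end{proof}

\section{Spectral distance in the sense of B\'erard-Besson-Gallot}\label{sec:bbg}
\subsection{Stability of the embedding}
The diameter of $X$ is controlled by the following observation.

\begin{lemma}\label{lem:diam}
If a compact $\RCD(K,N)$ space $\X$ satisfies $\bar p^X_t(x,x)\le M$ for all $x$, then $\diam X\le C(K,N,t)M$.
\end{lemma}
\begin{proof}
The Gaussian lower bound of \cite[Theorem 1.2]{JLZ}, which holds at every time, gives $\bar\meas_X(B_{\sqrt t}(x))\ge c(K,N,t)/M$ for all $x$. A geodesic realizing the diameter contains the centers of at least $\diam X/(2\sqrt t)$ disjoint balls of radius $\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bbg}]
By (\ref{eq:incl}), the open sets $\{x;\ \|I^{\ba}_t(x)-I^{\bb}_t(y)\|_{\ell^2}<\epsilon\}$, $y\in Y$, cover $X$. A finite subcover yields a Borel map $f$ as required.

Let $f$ be any such map. By (\ref{eq:harnack}) we have $\bar p^Y_t\le M=M(K,N,D,t)$. The eigenfunction expansion reads $\bar p^X_t(x,x')=1+\langle I^{\ba}_t(x),I^{\ba}_t(x')\rangle$, and likewise on $Y$. So, for $\epsilon_0$ small,
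\[
|\bar p^X_t(x,x')-\bar p^Y_t(f(x),f(x'))|\le\epsilon(2\sqrt M+1)\le\sqrt\epsilon.
\]
By Lemma \ref{lem:diam}, $\diam X$ is bounded in terms of $K,N,D,t$. For $\epsilon_0$ small, Theorem \ref{thm:one} therefore applies with $L:=\sqrt{\log(1/\epsilon)/(20t)}$.
\end{proof}

\subsection{$\dist_{\mathrm{mGH}}$ vs $\dS$}
Suppose that $\X_i\to\X$ in the mGH sense, with fixed approximation maps, and that $\X$ is not a point. We write $\ba_i\to\ba$ if $\phi^{\ba_i}_k$ converges uniformly to $\phi^{\ba}_k$ along these maps for each $k$. The sign of $\phi_0$ plays no role, and we take it positive. We use three known facts.
\begin{enumerate}
\item[(F1)] We have $\lambda_k(\X_i)\to\lambda_k(\X)$ for each $k$, and every sequence of spectral data of $\X_i$ has a subsequence converging to a spectral datum of $\X$ (\cite[Theorem 7.8]{GMS}, \cite[Theorem 3.7]{H}).
\item[(F2)] If $\ba_i\to\ba$, then $\dist^{\mathrm H}(I^{\ba_i}_t(X_i),I^{\ba}_t(X))\to0$ (\cite[Theorem 5.19]{AHPT}, \cite[Theorem 3.9]{H}).
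\item[(F3)] Two spectral data of $\X$ satisfy $I^{\ba}_t(X)=I^{\bb}_t(X)$ if and only if $\ba=\bb\circ g$ for some $g\in\Iso(\X)$ (\cite[Theorem 3.3]{H}).
\end{enumerate}
The first two also apply to a constant sequence.

\begin{proposition}\label{prop:flag}
Assume that $\X_i\stackrel{\mathrm{mGH}}{\to}\X$, $J(\X_i)\to J$ and $\ba_i\to\ba$, and let $t>0$. Then $\dS(\X_i,\X)\to0$ if and only if $J$ is admissible for $\X$.
\end{proposition}
\begin{proof}
By (F1), $J\supset J(\X)$; in particular $J$ is infinite. Let $\mathcal B$ be the set of spectral data $\bb$ of $\X$ with $F_J(\bb)=F_J(\ba)$. We make two observations.

First, every subsequential limit of spectral data $\bb_i$ of $\X_i$ lies in $\mathcal B$. Indeed, let $k\in J$. For large $i$ we have $k\in J(\X_i)$, so $(\phi^{\bb_i}_1,\ldots,\phi^{\bb_i}_k)$ is obtained from $(\phi^{\ba_i}_1,\ldots,\phi^{\ba_i}_k)$ by a matrix in $O(k)$. This relation passes to the limit.

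Second, every $\bb\in\mathcal B$ is the limit of spectral data $\bb_i$ of $\X_i$. Indeed, $J$ cuts $\mathbb N$ into finite blocks, and $\bb$ is obtained from $\ba$ by an orthogonal matrix on each block. Choose $k_i\in J$ with $k_i\to\infty$ such that, for large $i$, the sets $J(\X_i)$ and $J$ agree on $[1,k_i]$. Each block inside $[1,k_i]$ indexes an eigenspace of $\X_i$. Applying the same matrices to $\ba_i$ on these blocks gives $\bb_i$.

Suppose that $\dS(\X_i,\X)\to0$, and let $\mathbf c$ be a spectral datum of $\X$. There are data $\bb_i$ with $I^{\bb_i}_t(X_i)\to I^{\mathbf c}_t(X)$. By (F1), (F2) and the first observation, $I^{\mathbf c}_t(X)=I^{\bb}_t(X)$ for some $\bb\in\mathcal B$. By (F3), the flag $F_J(\mathbf c)$ lies in the orbit of $F_J(\ba)$. Thus $J$ is admissible.

Conversely let $J$ be admissible. By (F1) and (F2), the first supremum in the definition of $\dS(\X_i,\X)$ tends to $0$. For the second, take any data $\mathbf c_i$ of $\X$. Along a subsequence they converge to some $\mathbf c$. By admissibility, $\bb:=\mathbf c\circ g\in\mathcal B$ for some $g\in\Iso(\X)$. The second observation provides $\bb_i\to\bb$. By (F2), both $I^{\bb_i}_t(X_i)$ and $I^{\mathbf c_i}_t(X)$ converge to $I^{\bb}_t(X)=I^{\mathbf c}_t(X)$ along the subsequence. Hence the second supremum tends to $0$ as well.
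\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Theorem \ref{thm:bbg}, applied with $\X$ in the role of $\Y$, condition (1) implies mGH convergence. Under mGH convergence the total measures converge, and every subsequence has a further subsequence along which $J(\X_i)$ and some spectral data $\ba_i$ converge. So Proposition \ref{prop:flag} gives (1) $\Rightarrow$ (3) $\Rightarrow$ (2), and (2) $\Rightarrow$ (1) is obvious.

The set $J(\X)$ is always admissible, since it has only one flag. If $J\supset J(\X)$ and $k\in J\setminus J(\X)$, then rotating the pair $(\phi_k,\phi_{k+1})$ produces infinitely many flags. So, when $\Iso(\X)$ is finite, $J(\X)$ is the only admissible set. In that case (3) says that $\X_i\to\X$ and $J(\X_i)\to J(\X)$, which by (F1) is (\ref{eq:honda}). The last assertion is the next example.
\end{proof}

\begin{example}[An eigenvalue which splits unnoticed]\label{ex:lame}
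Let $\sn,\cn,\dn$ be the Jacobi elliptic functions of modulus $k\in(0,1)$, and let $P_k$ be the real period of $\sn$. Consider the weighted circle
\[
\X_k:=\left(\mathbb R/P_k\mathbb Z,\ |\cdot|,\ \dn^2(x)\di x\right).
\]
As $k\to0$ we have $P_k\to2\pi$ and $\dn\to1$ smoothly. So $\X_k$ converges to the round circle $\X$ of length $2\pi$. For any given $K<0$ and $N>1$, it is an $\RCD(K,N)$ space when $k$ is small.

Put $q:=2k^2\sn^2$. Since $\dn''=(q-k^2)\dn$, the equation $-\Delta u=\lambda u$ is equivalent to Lam\'e's equation for $v:=u\dn$:
\begin{equation}\label{eq:lame}
v''=(q-k^2-\lambda)v.
\end{equation}
The solutions $v=\cn$ and $v=\sn$ give the eigenvalues $1-k^2$ and $1$.

Every eigenvalue $\lambda>1$ is double. This is classical \cite{Ince}, and we recall the reason. From $q''=3q^2-4(1+k^2)q+4k^2$ it follows that the positive function $w:=q+2(\lambda-1)$ satisfies $w'''=4(q-k^2-\lambda)w'+2q'w$. Hence, if $v\neq0$ is a periodic solution of (\ref{eq:lame}), so is $2wv'-w'v$. The function $v$ has a zero, because $u$ is orthogonal to the constants. The second solution does not vanish there, so the two are independent.

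Since $\lambda_3(\X_k)\to\lambda_3(\X)=4$, for small $k$ the spectrum of $\X_k$ is
\[
0<1-k^2<1<\lambda_3=\lambda_4<\lambda_5=\lambda_6<\cdots.
\]
Thus $J(\X_k)=J:=\{1,2,4,6,\ldots\}$, whereas $J(\X)=\{2,4,6,\ldots\}$. A flag $F_J$ of $\X$ is just a line in $\mathrm{span}\{\cos,\sin\}$, and the rotations act transitively on these lines. So $J$ is admissible, and $\dS(\X_k,\X)\to0$ for every $t>0$. However,
\[
\nu_1(\X_k)=1\neq2=\nu_1(\X),\qquad\mu_2(\X_k)=1\neq4=\mu_2(\X),
\]
so (\ref{eq:honda}) fails.
\end{example}

\section{Spectral distance in the sense of Kasue-Kumura}\label{sec:kk}
\begin{proof}[Proof of Theorem \ref{thm:kk}]
The function $e^{-(t+1/t)}p^X_t(x,x')$ extends continuously to the compact set $[0,\infty]\times X\times X$, and the same holds for $Y$. So the two maps in the definition of $\dK$ can be made constant on the pieces of fine Borel partitions at an arbitrarily small cost. Thus we may take them Borel.

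Put $M_X:=\meas_X(X)$ and $M_Y:=\meas_Y(Y)$, and integrate (\ref{eq:kk}) at $t=1$ against $\bar\meas_X\otimes\bar\meas_X$. The integral of $p^X_1$ is $1/M_X$. By the eigenfunction expansion, the integral of $p^Y_1(f(\cdot),f(\cdot))$ is at least $1/M_Y$. Together with the same argument for the map $Y\to X$, this shows that $|M_X^{-1}-M_Y^{-1}|\le e^2\epsilon$. For $\epsilon_0$ small it follows that
\[
M_X\le2v,\qquad|M_X/M_Y-1|\le2e^2v\epsilon,\qquad|M_X-M_Y|\le15v^2\epsilon.
\]
Consequently, for all $t>0$,
\[
|\bar p^X_t(x,x')-\bar p^Y_t(f(x),f(x'))|\le2v\epsilon\left(e^{t+1/t}+e^2\sup\bar p^Y_t\right).
\]
Taking $t=1$ and using Lemma \ref{lem:diam}, we bound $\diam X$ in terms of $K,N,D$. Next take $L:=\log(1/\epsilon)/12$ and $t:=1/L$. By (\ref{eq:harnack}), $\sup\bar p^Y_t$ grows at most polynomially in $L$. So for $\epsilon_0$ small the right side is at most $e^{-10L}=e^{-10tL^2}$, and Theorem \ref{thm:one} applies.
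\end{proof}

\section{Optimality}\label{sec:opt}
\begin{example}[The rates]\label{ex:sharp}
Let $\Y$ be the circle $\mathbb S^1(1)$ and let $\X_r$ be the flat torus $\mathbb S^1(1)\times\mathbb S^1(r)$, where $r\le1/10$. Both carry their normalized volume measures. Let $f$ be the projection onto the first factor.

Every map from $X_r$ to $Y$ has distortion $\eta\ge2\pi r/9$. To see this, take three points in a fiber at mutual distance $\ell=2\pi r/3$. If $\eta<\ell/3$, their images lie on a short arc, so one of the three image distances is the sum of the other two. Then $\ell+\eta\ge2(\ell-\eta)$, a contradiction.

The eigenfunctions of $\X_r$ with eigenvalue below $r^{-2}$ are exactly the pull-backs of those of $\Y$. So any spectral datum of either space agrees, in this range, with some datum of the other. On both spaces the remaining coordinates of the embedding have squared norm at most $e^{-t/(2r^2)}\sup p_{t/2}$. Hence
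\[
\dS(\X_r,\Y)\le C(t)e^{-t/(4r^2)}.
\]
For small $\epsilon$, the choice $r=\sqrt{t/(5\log(1/\epsilon))}$ gives $\dS(\X_r,\Y)<\epsilon$. So the rate in Theorem \ref{thm:bbg} is optimal.

Similarly, the product formula for the heat kernel gives
\[
|p^{X_r}_t(x,x')-p^Y_t(f(x),f(x'))|\le\sup p^Y_t\cdot\sum_{k\ne0}e^{-k^2t/r^2}\le C\Big(1+\frac1t\Big)e^{-t/(2r^2)}.
\]
This also bounds the error for a section of $f$. Since $1/(2t)+t/(2r^2)\ge1/r$, we get $\dK(\X_r,\Y)\le Ce^{-1/r}$. The choice $r=1/(2\log(1/\epsilon))$ shows that the rate in Theorem \ref{thm:kk} is optimal.
\end{example}

\begin{remark}[The hypotheses]\label{rem:needed}
One of the two spaces must have bounded diameter. The circles of lengths $\ell$ and $\ell+1$ have diameters differing by $1/2$. Matching their eigenfunctions in the obvious way shows that the square of their $\dS$-distance is at most
\[
2\sum_{k\ge1}\left(e^{-2\pi^2k^2t/\ell^2}-e^{-2\pi^2k^2t/(\ell+1)^2}\right)^2\le\frac{C(t)}\ell,\qquad\ell\ge1.
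\]
The dimension must be bounded too. On the unit sphere $\mathbb S^k$ we have $\|I^{\ba}_t\|_{\ell^2}^2\le\sum_{j\ge1}(k+1)^je^{-jkt}$, which tends to $0$ as $k\to\infty$. So these spheres converge to a point with respect to $\dS$, although their diameter is $\pi$.
\end{remark}

\begin{remark}
We have not determined the optimal growth of the constants $C(N)$. The tori in Example \ref{ex:sharp} collapse, and we do not know the optimal rates for noncollapsed spaces with a fixed lower bound on the volume.
\end{remark}

\end{document}
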